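\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Eff}{{\cal E}\! f\! f}
\newcommand{\E}{{\cal E}}
\newcommand{\RT}{{\sf RT}}
\newcommand{\Sep}{{\rm Sep}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\Val}{{\rm Val}}
\newcommand{\dom}{\mathop{\rm dom}}
\newcommand{\ev}{\Downarrow}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newenvironment{proof}{\noindent {\bf Proof}. \nopagebreak }{\nopagebreak\hfill\rule{2mm}{3mm}\par\medskip}

\title{Embedding and Completeness Theorems for\\ Realizability Toposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
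We determine which theories of arithmetic in all finite types are true in some realizability topos. They are the theories consistent, in a form of $\omega$-logic, with two principles: Markov induction and an inductive version of dependent choice. The proof rests on an embedding theorem, which constructs a partial combinatory algebra from a topos in which these principles hold. We also characterize the Boolean toposes that embed fully in a realizability topos, with their logic and their function spaces. In particular, the finite types of any transitive model of ${\rm ZF}+{\rm DC}$ are those of a realizability topos, and the same sentences are true of them.
\end{abstract}

\section*{Introduction}
Every partial combinatory algebra (pca) $A$ gives rise to a topos $\RT(A)$, the first example being Hyland's effective topos $\Eff$ (\cite{Hyland}). Longley (\cite{Longley}) showed how to compare these toposes by means of morphisms of pcas. Through the work of Hofstra and van Oosten (\cite{HvO}), Johnstone (\cite{Johnstone}) and Faber and van Oosten (\cite{FvO}), the geometric morphisms between them are now well understood. It is proved in \cite{FvO}, for instance, that the realizability toposes contained in $\Eff$ all arise by adjoining an oracle.

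In this theory the pcas are given. But a realizability topos is usually wanted as a model of something, and then the pca has to be found. This raises two questions.
\begin{enumerate}
\item[1)] Which categories occur inside a realizability topos, with their logic and their function spaces?
\item[2)] Which theories are true in some realizability topos, and which sentences are true in all of them?
\end{enumerate}
For Kleene's number realizability there is Troelstra's axiomatization (\cite{Troelstra}), extended to higher order by van Oosten (\cite{vOax}). Stekelenburg (\cite{Stek}) and Frey (\cite{Frey}) characterized realizability categories up to equivalence, in terms of an object which plays the role of the pca. These results do not tell us what can be achieved by varying the pca.

Closer to our questions is the method of Goodman (\cite{Goodman}; see also \cite{Beeson,BS}). He used realizability relative to a generic oracle, inside a forcing model, to make realizability agree with truth for sentences of first-order arithmetic. At higher types there is a new difficulty. An oracle which chooses witnesses may compute new functions, and these change the range of the quantifiers for which the witnesses were chosen. Already the problem of adjoining a single functional to a pca is delicate; it is treated in \cite{FvO2} at type 2 and in \cite{Zoethout} at type 3.

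In this paper we answer question 2 for arithmetic in all finite types. We isolate two principles which hold in every realizability topos. {\em Markov induction\/} says that well-foundedness may be proved classically. {\em Inductive choice\/} is a fixed point principle for partial sequences, which in classical logic is equivalent to dependent choice. We prove that they are complete: a sentence of finite type arithmetic is true in all realizability toposes precisely when its double negation follows from them, with the help of an $\omega$-rule for negations (theorem~\ref{complthm} and corollary~\ref{validcor}).

The main step is an embedding theorem (theorem~\ref{embthm}). Suppose that a small topos satisfies the two principles, that its non-initial objects have global elements, and that its natural numbers are standard. Then its $\neg\neg$-separated objects embed fully in the modest sets on some pca, by a functor which preserves first-order logic and dependent products. For Boolean toposes these conditions are also necessary, which answers question 1 in that case (theorem~\ref{boolthm}).

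Some unexpected realizability toposes result. There is one whose finite type arithmetic is classical and asserts that every set of reals has the Baire property. Given large cardinals, there is one in which it asserts the axiom of determinacy. We also find that order-pcas yield no finite type theories beyond those of countable pcas. Hence there is a pca whose topos satisfies the axiom of choice in all finite types, although it has no non-recursive function on the natural numbers.

Section~\ref{background} contains the definitions and facts that we need. The two principles are the subject of section~\ref{principles}, the embedding is constructed in section~\ref{embedding}, and section~\ref{logic} draws the consequences. Our metatheory is ZFC.

\section{Background}\label{background}
\subsection{Pcas and order-pcas}
We follow the conventions of \cite{FvO}; proofs of the facts in this subsection and the next can be found in \cite{vObook} and \cite{HvO}. For possibly undefined expressions, $t\leq t'$ means that if $t'$ is defined, then so is $t$, and the inequality holds.

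\begin{definition}\em An {\em order-pca\/} is a poset $A$ with a partial binary operation $(a,b)\mapsto ab$, such that $a'b'\leq ab$ whenever $a'\leq a$ and $b'\leq b$, and such that there are ${\sf k},{\sf s}\in A$ for which, for all $a,b,c$,
$${\sf k}ab\leq a,\qquad {\sf s}ab\text{ is defined},\qquad {\sf s}abc\leq ac(bc).$$
A {\em pca\/} is an order-pca whose order is equality.\end{definition}

Every order-pca has pairing, Booleans ${\sf T}={\sf k}$ and ${\sf F}={\sf k}({\sf skk})$, and numerals $\overline{n}$. It satisfies the {\em recursion theorem}: for every expression $t(u,a,x)$ there is $f\in A$ such that, for all $u$ and $x$, $fu$ is defined and $fux\leq t(u,fu,x)$.

\subsection{Assemblies}
An {\em assembly\/} on $A$ is a set $X$ with, for each $x\in X$, a nonempty downward closed set $E(x)\subseteq A$ of {\em realizers}. It is {\em modest\/} if these sets are pairwise disjoint. An element $a$ {\em tracks\/} a partial function $g$ between assemblies if $ab\in E(g(x))$ whenever $x\in\dom g$ and $b\in E(x)$. Morphisms are total functions which are tracked by some element.

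The assemblies form a full subcategory of a topos $\RT(A)$. We reserve the name {\em realizability topos\/} for the case that $A$ is a pca. We shall use the following facts.
\begin{enumerate}
\item[(A1)] Up to isomorphism, the assemblies are the $\neg\neg$-separated objects of $\RT(A)$, and every object is a quotient of one. The natural numbers object is $\mathbb{N}$, with $n$ realized by the elements below $\overline{n}$.
\item[(A2)] The $\neg\neg$-closed subobjects of an assembly $X$ are given by the subsets of $X$, with the realizers they have in $X$. The object of all these subobjects is the powerset of $X$, each member of which is realized by all of $A$.
\item[(A3)] A morphism of assemblies $q:Y\to X$ is epi in $\RT(A)$ if and only if there is $r\in A$ such that, for all $x\in X$ and $b\in E(x)$, $rb$ realizes some $y$ with $q(y)=x$.
\item[(A4)] For morphisms $p:Y\to X$ and $u:X\to I$, the dependent product $\Pi_u(p)$ consists of the pairs $(i,g)$, where $i\in I$ and $g$ is a tracked section of $p$ over $u^{-1}(i)$. A realizer of $(i,g)$ is a pair of a realizer of $i$ and an element which tracks $g$.
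\end{enumerate}

\subsection{Separated objects and standard toposes}
All our toposes are nondegenerate and have a natural numbers object $N$. We reason freely in their internal language. A formula $\varphi$ is {\em stable\/} if $\neg\neg\varphi\to\varphi$. A subset of $X$ is stable if membership in it is stable for elements of $X$, and $X$ is {\em separated\/} if equality on $X$ is stable. To prove a stable statement one may distinguish cases as in classical logic, and one may use a hypothesis $\neg\neg\exists x\,\varphi$ as if it were $\exists x\,\varphi$.

The separated objects of a topos $\E$ form a full subcategory $\Sep(\E)$. It contains $N$ and is closed under finite limits, subobjects, finite sums and dependent products.

\begin{definition}\em A {\em $\Pi$-embedding\/} $\Sep(\E)\to\RT(A)$ is a full and faithful functor which preserves finite limits, finite sums, dependent products and $N$, and which sends maps that are epi in $\E$ to epis.\end{definition}

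The language of {\em finite type arithmetic\/} has the types built from $N$ by products and exponentials, the terms of G\"odel's system T, and equality and quantifiers at each type. In any topos these types are separated objects. A $\Pi$-embedding preserves exponentials and all first-order connectives and quantifiers, and it reflects isomorphisms. So if one exists, then $\E$ and $\RT(A)$ satisfy the same sentences of finite type arithmetic.

A {\em point\/} of an object $X$ is an arrow $1\to X$. We write $\Gamma X$ for the set of points.

\begin{definition}\em A topos is {\em standard\/} if every non-initial object has a point, and every point of $N$ is a numeral.\end{definition}

Every topos $\RT(A)$ is standard, by (A1). A Boolean topos is standard if and only if it is well-pointed and every point of $N$ is a numeral.

\begin{lemma}\label{points} In a standard topos the following hold, for sentences which may have points as parameters.
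\begin{enumerate}
\item[i)] Every sentence is true or has a true negation.
\item[ii)] $\exists x\in X\,\varphi(x)$ is true if and only if $\varphi(x)$ is true for some $x\in\Gamma X$.
\item[iii)] For stable $\varphi$, $\forall x\in X\,\varphi(x)$ is true if and only if $\varphi(x)$ is true for all $x\in\Gamma X$.
\end{enumerate}
In particular, $\Gamma$ is faithful on separated objects, and $2=1+1$ has two points.\end{lemma}
\begin{proof} A subobject of $1$ which has a point is $1$; this gives i). If the sentence in ii) is true, then $\{x\mid\varphi(x)\}$ is not initial, so it has a point. If $\varphi$ is true at all points, then $\{x\mid\neg\varphi(x)\}$ has no point, so it is initial; this gives iii).\end{proof}

\section{Two Principles of Realizability}\label{principles}
For a set $Y$ in a topos, let $\Par(Y)$ be the set of partial functions from $N$ to $Y$ whose domain is a stable subset of $N$. It is ordered by inclusion of graphs, and it is separated if $Y$ is. Given a relation $\prec$ on $X$, call $P\subseteq X$ {\em inductive\/} if $x\in P$ whenever $y\in P$ for all $y\prec x$.

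\begin{definition}\label{axioms}\em We consider the following statements of the internal language.
\begin{enumerate}
\item[(MI)] {\em Markov induction}. Let $\prec$ be a stable relation on a separated set $X$. If $X$ is the only stable inductive subset of $X$, then it is the only inductive subset of $X$.
\item[(IC)] {\em Inductive choice}. Let $q:Y\to X$ be a surjection between separated sets, and let $D:\Par(Y)\to\Par(X)$ be monotone. Then there is $s\in\Par(Y)$ with $q\circ s=D(s)$.
\end{enumerate}
Both are schemes: $X$ and $Y$ range over the subsets of arbitrary objects, and all the data are universally quantified.\end{definition}

Well-foundedness in realizability was analysed by Hofmann, van Oosten and Streicher (\cite{HvOS}), and the validity of MI is essentially due to them. We borrow the name from Swan (\cite{Swan}), who takes a principle of this kind as an axiom.

To understand IC, think of $x\in X$ as a problem, and of the elements of $q^{-1}(x)$ as its solutions. Once the solutions $s$ have been chosen, we are faced with the problems $D(s)$. The principle says that we can solve all the problems which our own choices create.

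\begin{theorem}\label{sound} MI and IC hold in $\RT(A)$, for every order-pca $A$.\end{theorem}
\begin{proof} In each case, form the object of all data satisfying the hypotheses, and cover it by an assembly $I$. It suffices to prove the conclusion over $I$. The sets $X$ and $Y$ now become objects over $I$ with separated fibres. Since $I$ is separated, they are assemblies.

For MI we include an inductive subset $P$ among the data. By (A2), $\prec$ is a relation on the underlying set of $X$. Its well-founded part is a stable subobject, which is inductive by lemma~\ref{points}. So this part is all of $X$. Let $P(x)$ be the set of realizers of the statement $x\in P$. Since $P$ is inductive, there is $p\in A$ with the following property: if $a\in E(x)$, and $gb\in P(y)$ for all $y\prec x$ and $b\in E(y)$, then $pag\in P(x)$. Take $g$ such that $ga\leq pag$ for all $a$. By well-founded induction, $ga\in P(x)$ for all $x$ and all $a\in E(x)$. Hence $P=X$.

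For IC, note that by (A2) and (A4) an element of $\Par(Y)$ over $i\in I$ is a tracked partial function $s$ from $\mathbb{N}$ to the fibre $Y_i$. It is realized by a realizer of $i$ together with an element tracking $s$. So there is $d\in A$ such that $dua$ tracks $D_i(s)$ whenever $u\in E(i)$ and $a$ tracks $s$. Let $r$ be as in (A3). For $x\in X$ and $b\in E(x)$, choose an element $y(x,b)$ of $q^{-1}(x)$ which is realized by $rb$. By the recursion theorem there is $f$ such that $fu$ is always defined and
$$fun\;\leq\; r(du(fu)n).$$
Fix $i$ and $u\in E(i)$, and put $a=fu$. For a partial function $s$ into $Y_i$ which is tracked by $a$, define
$$s^+(n)\;=\;y\bigl(D_i(s)(n),\,dua\overline{n}\bigr)\qquad (n\in\dom D_i(s)).$$
Then $s^+$ is tracked by $a$ too, and $s\mapsto s^+$ is monotone. The partial functions tracked by $a$ include the empty one and are closed under unions of chains. So there is one with $s^+=s$, and for this one $q\circ s=D_i(s)$. This equation is stable, and a realizer of $s$ has been computed from $u$. Hence the conclusion of IC holds over $I$.\end{proof}

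\subsection{Intermezzo: dependent choice}
By DC we mean the following scheme: for every set $X$, every $x_0\in X$ and every relation $L\subseteq X\times X$ with $\forall x\exists y\,(x,y)\in L$, there is $g:N\to X$ such that $g(0)=x_0$ and $(g(n),g(n+1))\in L$ for all $n$.

\begin{proposition}\label{dc} IC implies DC for separated sets. In a Boolean topos MI holds, and IC is equivalent to DC.\end{proposition}
\begin{proof} Given $X$, $x_0$ and $L$, let $q:L\to X$ be the first projection. Put $D(s)(0)=x_0$, and for $n\in\dom s$ let $D(s)(n+1)$ be the second component of $s(n)$. If $q\circ s=D(s)$ then $s$ is total, by induction, and we can take $g=q\circ s$.

In a Boolean topos every subset is stable, so MI is trivial. Assume DC, and let $q$ and $D$ be as in IC. The set $P=\{s\mid q\circ s\subseteq D(s)\}$ contains the empty function and is closed under unions of increasing sequences. By DC there is a sequence $s_0\subseteq s_1\subseteq\cdots$ in $P$ such that $n\in\dom s_{n+1}$ whenever some extension of $s_n$ in $P$ is defined at $n$. Let $s$ be its union. Suppose that $D(s)(n)$ is defined and $s(n)$ is not. Choose $y$ with $q(y)=D(s)(n)$. Then $s\cup\{(n,y)\}$ is an extension of $s_n$ in $P$, so $n\in\dom s_{n+1}$, a contradiction. Hence $q\circ s=D(s)$.\end{proof}

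\section{Embeddings into Realizability Toposes}\label{embedding}
This section is devoted to the proof of the following theorem.

\begin{theorem}\label{embthm} Let $\E$ be a small standard topos which satisfies MI and IC. Then there are a pca $A$ and a $\Pi$-embedding $F:\Sep(\E)\to\RT(A)$ whose values are modest assemblies. If $\E$ is countable, then $A$ can be taken countable.\end{theorem}

The realizers of a point $x$ of $X$ will be formal terms which denote $x$. To make $F$ preserve epis we need terms which choose preimages. To make it preserve dependent products we need terms $\lambda(t,e)$, which denote the function computed by a program $e$. The difficulty is to ensure that this function exists in $\E$, although $e$ may use choices that cannot be made uniformly in $\E$.

We shall arrange that any one program has access to only countably many choices, and that these form a point of $\E$. The function computed by $e$ is then defined in $\E$, by running $e$ on a fresh variable under {\em all\/} ways of making the further choices. As in Kleene's scheme S8 (\cite{Kleene}), the value of $\lambda(t,e)$ depends on a whole family of subcomputations. Finally we make the actual choices as in a Fra\"\i ss\'e limit, so that every way of making them occurs at some variable.

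\subsection{Terms and valuations}
We refer to the separated objects of $\E$ as {\em sorts}. Let $X,X_1,X_2,Y,I$ range over sorts. We introduce three kinds of {\em symbols}:
\begin{enumerate}
\item[a)] a symbol $m$ for every map $m$ from a stable subobject of $X_1\times X_2$ to $Y$;
\item[b)] a symbol $\varepsilon_q$ for every epi $q:Y\to X$ of $\E$;
\item[c)] a symbol $\lambda_{u,p}$ for every pair of maps $p:Y\to X$, $u:X\to I$.
\end{enumerate}
The sorts of a symbol are the ones named in its clause, together with $\Pi_u(p)$ in case c). We write the elements of $\Pi_u(p)$ as pairs $(i,h)$, where $h$ is a section of $p$ over $X_i=u^{-1}(i)$.

We also use {\em variables}, each of which has a sort. Symbols and variables are called {\em atoms}, and a {\em context\/} is a finite set of atoms. {\em Trees\/} are built from atoms and three constants ${\sf k},{\sf s},\rho$ by a free binary operation, written $v(w)$. We abbreviate $v(w)(w')$ to $v(w,w')$, and we put ${\sf T}={\sf k}$ and ${\sf F}={\sf k}({\sf s}({\sf k},{\sf k}))$. The {\em support\/} of an expression is the set of all atoms occurring in it.

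Certain trees are {\em terms}, and have a sort. In the notation of a)--c):
\begin{itemize}
\item a variable of sort $X$ is a term of sort $X$;
\item if $t_1,t_2$ have sorts $X_1,X_2$, then $m(t_1,t_2)$ has sort $Y$;
\item if $t$ has sort $X$, then $\varepsilon_q(t)$ has sort $Y$;
\item if $t$ has sort $I$ and $e$ is {\em any\/} tree, then $\lambda_{u,p}(t,e)$ has sort $\Pi_u(p)$.
\end{itemize}
Terms of the form $\varepsilon_q(t)$ are {\em choice terms}. The {\em unknowns\/} of a context $K$ are the variables and choice terms whose support is contained in $K$.

Inside $\E$ we can handle only finitely many sorts at a time. A {\em fragment\/} consists of a finite set of sorts which contains $2$, a finite set of symbols whose sorts are among these, and variables $z_{X,0},z_{X,1},\ldots$ for each of these sorts $X$. The trees of a fragment can be coded by numbers. The syntactic notions above are then primitive recursive, and hence decidable in $\E$.

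Fix a fragment, and let $U$ be the sum of its sorts. Until further notice we work in the internal language of $\E$, and all syntax is that of the fragment.

A {\em valuation\/} on a context $K$ is an element $c$ of $\Par(U)$ whose domain consists of unknowns of $K$, and which sends each of these to an element of its sort. No other condition is imposed. The valuations on $K$ form a separated set $\Val(K)$. They can be restricted to smaller contexts, and they can be defined by cases along decidable sets of unknowns.

\subsection{Evaluation}
A {\em query\/} is either a term, or a formal expression $v\cdot w$ where $v$ and $w$ are trees. A {\em possible answer\/} to a term is an element of its sort. A possible answer to $v\cdot w$ is a tree whose support is contained in that of $v\cdot w$. Let $Z$ be the object of triples $(c,Q,r)$, where $Q$ is a query, $c$ is a valuation on the support of $Q$, and $r$ is a possible answer to $Q$.

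Let $R$ be a stable subset of $Z$. If $c\in\Val(K)$ and $K$ contains the support of $Q$, we write
$$c\vdash_R Q\ev r$$
to say that $(c',Q,r)\in R$, where $c'$ is the restriction of $c$ to the support of $Q$. We often omit the subscript. In the next two definitions, ``for some'' is to be read as $\neg\neg\exists$.

\begin{definition}\label{testdef}\em Let $R$ be a stable subset of $Z$.
\begin{enumerate}
\item[i)] A valuation $c$ on $K$ is {\em closed at\/} an unknown $\varepsilon_q(t)$ of $K$ if, whenever $c\vdash t\ev x$, the value $c(\varepsilon_q(t))$ is defined and lies in $q^{-1}(x)$. It is {\em closed\/} if it is closed at all choice terms among the unknowns of $K$.
\item[ii)] Let $Q=\lambda_{u,p}(t,e)$ have support $K$, where $p:Y\to X$ and $u:X\to I$. Let $c\in\Val(K)$ and $i\in I$. A {\em test\/} for $(c,Q,i)$ is a triple $(z,x,d)$, where $z\notin K$ is a variable of sort $X$, $x\in X_i$, and $d$ is a valuation on $K\cup\{z\}$ which restricts to $c$, has $d(z)=x$, and is closed at all choice terms in which $z$ occurs.
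\item[iii)] Such a test has {\em outcome\/} $y\in Y$ if $d\vdash e\cdot z\ev t'$ and $d\vdash t'\ev y$, for some term $t'$ of sort $Y$.
\end{enumerate}\end{definition}

\begin{definition}\label{rules}\em The stable subset $\Phi(R)$ of $Z$ consists of the triples $(c,Q,r)$ for which one of the following holds. Here $\vdash$, tests and outcomes all refer to $R$.
\begin{enumerate}
\item[(E1)] $Q=v\cdot w$, where $v$ is not of the form $\rho$, ${\sf k}(v')$ or ${\sf s}(v',v'')$, and $r=v(w)$.
\item[(E2)] $Q={\sf k}(v)\cdot w$ and $r=v$.
\item[(E3)] $Q={\sf s}(v,v')\cdot w$, and for some $r_1,r_2$ we have $c\vdash v\cdot w\ev r_1$, $c\vdash v'\cdot w\ev r_2$ and $c\vdash r_1\cdot r_2\ev r$.
\item[(E4)] $Q=\rho\cdot t$, where $t$ is a term of sort $2$, and for some $b$ with $c\vdash t\ev b$, $r$ is $\sf T$ or $\sf F$ according as $b$ is $0$ or $1$.
\item[(E5)] $Q$ is a variable and $c(Q)=r$.
\item[(E6)] $Q=m(t_1,t_2)$, and for some $(x_1,x_2)\in\dom m$ we have $c\vdash t_1\ev x_1$, $c\vdash t_2\ev x_2$ and $r=m(x_1,x_2)$.
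\item[(E7)] $Q=\varepsilon_q(t)$, $c(Q)=r$ and $c\vdash t\ev q(r)$.
\item[(E8)] $Q=\lambda_{u,p}(t,e)$ and $r=(i,h)$, where $c\vdash t\ev i$ and every test $(z,x,d)$ for $(c,Q,i)$ has outcome $h(x)$.
\end{enumerate}\end{definition}

The form of $Q$ decides which clause, if any, is relevant. The operator $\Phi$ is monotone. This is clear for (E1)--(E7). For (E8), observe that enlarging $R$ makes closedness harder to satisfy, so that there are fewer tests, while the remaining tests keep their outcomes.

So $\Phi$ has a least fixed point among the stable subsets of $Z$. Its definition is essentially classical, and we have to show that it nevertheless defines a partial function in $\E$.

\begin{definition}\em A stable subset $R$ of $Z$ is {\em good\/} if, for all $c$ and $Q$:
\begin{enumerate}
\item[(G1)] if $c\subseteq c'$ and $c\vdash Q\ev r$, then $c'\vdash Q\ev r$;
\item[(G2)] there is at most one $r$ with $c\vdash Q\ev r$;
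\item[(G3)] the statement $\exists r\,(c\vdash Q\ev r)$ is stable.
\end{enumerate}\end{definition}

The next lemma is the only place where we use IC.

\begin{lemma}\label{closure} Let $R$ be good, let $c\in\Val(K)$, and let $C$ be a decidable set of choice terms among the unknowns of $K$. Then there is a valuation on $K$ which agrees with $c$ outside $C$ and is closed at every member of $C$.\end{lemma}
\begin{proof} Let $q^*:Y^*\to X^*$ be the sum of the finitely many epis $q$ for which $\varepsilon_q$ is in the fragment. For $s\in\Par(Y^*)$ define $c_s\in\Val(K)$ as follows. Outside $C$ it agrees with $c$. At $\sigma=\varepsilon_q(t)\in C$ it has the value $s(\sigma)$ if this is defined and lies in the summand of $q$, and it is undefined otherwise.

Let $D(s)$ be defined at those $\sigma=\varepsilon_q(t)\in C$ for which there is an $x$ with $c_s\vdash t\ev x$, and let its value there be this $x$, in the summand of $q$. By (G2) and (G3) we have $D(s)\in\Par(X^*)$, and by (G1) the map $D$ is monotone. By IC there is $s$ with $q^*\circ s=D(s)$. Then $c_s$ is as required.\end{proof}

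\begin{lemma}\label{function} Let $R$ be good, and let $c$, $Q$ and $i$ be as in definition~\ref{testdef}ii). Then every $x\in X_i$ occurs in some test. Moreover, the following are equivalent:
\begin{enumerate}
\item[i)] There is a section $h$ of $p$ over $X_i$ such that every test $(z,x,d)$ has outcome $h(x)$.
\item[ii)] For every test $(z,x,d)$, it is not false that the test has an outcome in $p^{-1}(x)$; and any outcomes of two tests with the same $x$ are equal.
\end{enumerate}
Statement ii) is stable, and the section in i) is unique.\end{lemma}
\begin{proof} Given $x$, pick a variable $z\notin K$ of sort $X$ and extend $c$ by $z\mapsto x$. Applying lemma~\ref{closure} to the choice terms in which $z$ occurs, we get a test.

By (G2), a test has at most one outcome. This gives the uniqueness of $h$, and the implication from i) to ii). Conversely, assume ii). Two applications of (G3), first to $e\cdot z$ and then to its answer, show that every test $(z,x,d)$ has an outcome. This outcome lies in $p^{-1}(x)$, because $X$ is separated. So for each $x\in X_i$ there is exactly one $y$ which is the outcome of some test with second component $x$. This defines $h$.

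The stability of ii) is clear from its form, since $Y$ is separated.\end{proof}

\begin{lemma}\label{step} If $R$ is good, then so is $\Phi(R)$.\end{lemma}
\begin{proof} For queries which fall under (E1)--(E7), properties (G1) and (G2) follow at once from the same properties of $R$. For (G3), suppose it is not false that $Q$ has an answer in $\Phi(R)$. In case (E3), properties (G3) and (G2) of $R$ yield first $r_1$ and $r_2$, and then $r$. Cases (E4) and (E6) are similar; in (E6) we use that $\dom m$ is stable. In cases (E5) and (E7), $c(Q)$ is defined because $\dom c$ is stable, and it is an answer because $\Phi(R)$ is stable. Cases (E1) and (E2) are trivial.

For a query $Q$ which falls under (E8), properties (G2) and (G3) follow from those of $R$, which determine $i$, and from lemma~\ref{function}.

It remains to prove (G1) in this case. Suppose $(c,Q,(i,h))\in\Phi(R)$ and $c\subseteq c'$, and let $(z,x,d')$ be a test for $(c',Q,i)$. Let $d$ agree with $d'$ on the unknowns in which $z$ occurs, and with $c$ on the others. Then $d\subseteq d'$. Suppose that $z$ occurs in $\varepsilon_q(t')$ and that $d\vdash t'\ev x'$. By (G1) for $R$ we have $d'\vdash t'\ev x'$, so $d(\varepsilon_q(t'))=d'(\varepsilon_q(t'))$ is defined and lies in $q^{-1}(x')$. Thus $(z,x,d)$ is a test for $(c,Q,i)$, and it has outcome $h(x)$. By (G1) for $R$ again, $(z,x,d')$ has the same outcome, and $c'\vdash t\ev i$. So $(c',Q,(i,h))\in\Phi(R)$.\end{proof}

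Now we use MI.

\begin{proposition}\label{lfp} The least fixed point of $\Phi$ is good.\end{proposition}
\begin{proof} The object of stable subsets of $Z$ is a powerset in the Boolean topos of $\neg\neg$-sheaves of $\E$. In that topos, let $\cal T$ be the least subset of this powerset which is closed under $\Phi$ and under unions. Zermelo's tower argument, which needs no choice, shows that $\cal T$ is well-ordered by strict inclusion $\prec$, that its greatest element is the least fixed point of $\Phi$, and that each $R\in{\cal T}$ is the union of the $\Phi(R')$ for $R'\prec R$.

Read in $\E$, these facts hold with disjunctions and existential quantifiers under double negation. In particular, for $R\in{\cal T}$,
$$\zeta\in R\quad\text{if and only if}\quad\neg\neg\exists R'\prec R\;(\zeta\in\Phi(R')).$$
The object $\cal T$ is separated, $\prec$ is stable, and the only stable inductive subset of $\cal T$ is $\cal T$. By MI we may therefore use induction along $\prec$ to prove that every $R\in{\cal T}$ is good.

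Suppose that all $R'\prec R$ are good. By lemma~\ref{step}, so are the sets $\Phi(R')$. Properties (G1) and (G2) are stable, and classically they are preserved by unions of chains. So $R$ has them. For (G3), assume $\neg\neg\exists r\,(c\vdash_R Q\ev r)$, and put
$$S\;=\;\{R'\prec R\mid\neg\neg\exists r\,(c\vdash_{\Phi(R')}Q\ev r)\}.$$
This is a stable subset of $\cal T$, and it is not empty. So it is not false that $S$ has a least element, which can only be $R_0=\bigcap S$. By stability, $R_0\in S$. As $\Phi(R_0)$ is good, there is an $r$ with $c\vdash_{\Phi(R_0)}Q\ev r$. Since $\Phi(R_0)\subseteq R$, we are done.\end{proof}

From now on $\vdash$ refers to the least fixed point, and so do the notions of definition~\ref{testdef}. At this point we leave the internal language and make two observations.

First, $\vdash$ does not depend on the fragment. If we enlarge the fragment, then $Z$ is a complemented subobject of the new object $Z'$. The clauses for a triple in $Z$ mention only queries and valuations of the old fragment. So the new operator satisfies $\Phi'(R')\cap Z=\Phi(R'\cap Z)$. Let $R$ and $R'$ be the two least fixed points. Then $R'\cap Z$ is a fixed point of $\Phi$, and $R\cup(Z'\setminus Z)$ contains its image under $\Phi'$. Hence $R'\cap Z=R$.

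Second, $\vdash$ is invariant under renaming variables. Indeed, a finite sort-preserving permutation of the variables induces an automorphism of $Z$ which commutes with $\Phi$.

Every context becomes a context of some fragment after its variables are renamed. So the object $\Val(K)$ and the relation $\vdash$ are now defined for every context $K$, whatever we use as variables.

\subsection{A generic valuation}
\begin{lemma}\label{generic} There are a set $B$ of atoms, containing all symbols, and points $c_K$ of $\Val(K)$ for the finite subsets $K$ of $B$, such that:
\begin{enumerate}
\item[i)] Each $c_K$ is closed, and $c_L$ restricts to $c_K$ if $K\subseteq L$.
\item[ii)] Let $z\notin K$ be a variable, and let $d$ be a closed point of $\Val(K\cup\{z\})$ which restricts to $c_K$. Then there is a variable $z'\in B\setminus K$, of the same sort as $z$, such that $c_{K\cup\{z'\}}$ is $d$ with $z$ renamed to $z'$.
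\end{enumerate}
If $\E$ is countable, so is $B$.\end{lemma}
\begin{proof} We construct sets $B_0\subseteq B_1\subseteq\cdots$, and points $c_K$ satisfying i) for the finite subsets of each. Let $B_0$ be the set of symbols. Every term contains a variable, so for $K\subseteq B_0$ we take the empty valuation.

Suppose that $B_n$ has been dealt with. Fix one auxiliary variable $z\notin B_n$ of each sort. For each such $z$, each finite $K\subseteq B_n$ and each $d$ as in ii), add a new variable $z_{K,d}$ of the sort of $z$. This gives $B_{n+1}$. For the finite $L\subseteq B_{n+1}$ which contain a new variable, we define $c_L$ by induction on the size of $L$.

If $z_{K,d}\in L\subseteq K\cup\{z_{K,d}\}$, then $z_{K,d}$ is the only new variable in $L$. We let $c_L$ be the restriction of $d$, with $z$ renamed to $z_{K,d}$. This is compatible with the valuations on subsets of $L$, since $d$ restricts to $c_K$.

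Otherwise $L$ has at least two elements. Let $C$ be the decidable set of unknowns whose support is exactly $L$; these are choice terms. The finitely many $c_{L'}$ for $L'\subsetneq L$ are compatible, so together they define a valuation on the unknowns outside $C$. By lemma~\ref{closure} and lemma~\ref{points}ii), there is a point $c_L$ which agrees with it outside $C$ and is closed at the members of $C$. It is closed at the other choice terms too, because closedness at a term depends only on the restriction to the support of that term.

Now take $B=\bigcup_nB_n$. If $\E$ is countable, then each $B_n$ is countable.\end{proof}

\subsection{The pca and the embedding}
Let $A$ be the set of trees with atoms in $B$. For $v,w,r\in A$, for a term $t\in A$ of sort $X$, and for $x\in\Gamma X$, define
$$\begin{array}{lcl}
v\cdot w=r & \text{if and only if} & c_K\vdash v\cdot w\ev r\ \text{ is true in }\E,\\[2pt]
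|t|=x & \text{if and only if} & c_K\vdash t\ev x\ \text{ is true in }\E.
\end{array}$$
Here $K\subseteq B$ is any context containing the support of the query. By lemma~\ref{generic}i) its choice does not matter. By (G2), both operations are partial functions.

By (E1) we have ${\sf k}\cdot a={\sf k}(a)$ and ${\sf s}\cdot a\cdot b={\sf s}(a,b)$. Together with (E2) and (E3), this shows that $A$ is a pca. Clause (E1) also shows that terms can be formed by application in $A$: for instance, $\lambda_{u,p}\cdot t\cdot e=\lambda_{u,p}(t,e)$. By (E4), $\rho$ acts as an oracle for the values of terms of sort $2$.

For a sort $X$, let $FX$ be the set $\Gamma X$ with the realizers
$$E(x)\;=\;\{t\in A\mid t\text{ is a term of sort }X\text{ and }|t|=x\}.$$
These sets are disjoint. They are nonempty, by (E5) and lemma~\ref{generic}ii) applied to $K=\emptyset$ and the valuation $z\mapsto x$. So $FX$ is a modest assembly. For $f:X\to Y$ let $Ff=\Gamma f$. By (E6) this function is tracked by $t\mapsto m(t,t)$, where $m(x_1,x_2)=f(x_1)$. Thus $F$ is a functor, and it is faithful by lemma~\ref{points}.
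\medskip

\noindent {\bf Proof of theorem~\ref{embthm}}. We check the remaining properties of $F$ in turn.
\medskip

\noindent {\em Finite limits}. The assembly $F1$ has one element. Let $P$ be the pullback of two maps $X_1\to Y$ and $X_2\to Y$. The comparison map $FP\to FX_1\times_{FY}FX_2$ is bijective. Since $Y$ is separated, $P$ is a stable subobject of $X_1\times X_2$. So the identity of $P$ gives a symbol $m$ of kind a), and $(t_1,t_2)\mapsto m(t_1,t_2)$ tracks the inverse of the comparison map.
\medskip

\noindent {\em Epis}. Let $q:Y\to X$ be epi and let $|t|=x$. Since the valuations $c_K$ are closed, (E7) shows that $|\varepsilon_q(t)|$ is defined and is mapped to $x$ by $q$. By (A3), $Fq$ is epi.
\medskip

\noindent {\em Finite sums}. The assembly $F0$ is empty. The comparison map $1+1\to F2$ is bijective, and $\rho$ tracks its inverse. The summands of $X_1+X_2$ are the pullbacks of the map $X_1+X_2\to 2$ along the two points of $2$. Since $F$ preserves these pullbacks, $F(X_1+X_2)$ is the sum of $FX_1$ and $FX_2$.
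\medskip

\noindent {\em Natural numbers}. The comparison map $\mathbb{N}\to FN$ is bijective, because $\E$ is standard. The images under $F$ of the predecessor $N\to N$ and of the zero test $N\to 2$ are tracked. Using these and $\rho$, the recursion theorem gives an element of $A$ which counts how often the predecessor must be applied to a term before its value is zero. This element tracks the inverse.
\medskip

\noindent {\em Dependent products}. Let $p:Y\to X$ and $u:X\to I$. The comparison map
$$F(\Pi_u(p))\;\longrightarrow\;\Pi_{Fu}(Fp)$$
sends $(i,h)$ to $(i,\Gamma h)$, and is injective by lemma~\ref{points}. Let $(i,g)$ be an element of the right-hand side. By (A4), a realizer of it consists of a term $t$ with $|t|=i$ and an element $e\in A$ which tracks $g$. Put $Q=\lambda_{u,p}(t,e)$. We claim that $|Q|=(i,h)$ for some $h$ with $\Gamma h=g$. This will show that the comparison map is bijective and that $(t,e)\mapsto\lambda_{u,p}(t,e)$ tracks its inverse.

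Let $K$ be the support of $Q$, and let $(z,x,d)$ be a point of the object of tests for $(c_K,Q,i)$. Since $c_K$ is closed, so is $d$. Take $z'$ as in lemma~\ref{generic}ii). Then $|z'|=x$, so $z'$ realizes $x$ in $FX$. Hence $e\cdot z'$ is defined, and it is a term of sort $Y$ with value $g(x)$. Both these facts are statements about $c_{K\cup\{z'\}}$. Renaming $z'$ to $z$, which does not affect $e$, we see that the test $(z,x,d)$ has outcome $g(x)$.

Thus statement ii) of lemma~\ref{function} holds at all points, and by lemma~\ref{points}iii) it is true in $\E$. So there is a section $h$ of $p$ over $X_i$ such that every test $(z,x,d)$ has outcome $h(x)$. By (E8), $|Q|=(i,h)$. Every point $x$ of $X_i$ occurs in a point of the object of tests, by lemmas~\ref{function} and~\ref{points}ii). Hence $\Gamma h=g$, which proves the claim.
\medskip

\noindent {\em Fullness}. By the above, $F$ preserves exponentials, and by construction it induces a bijection on points. So the arrows $FX\to FY$ correspond to the points of $F(Y^X)$, and hence to the arrows $X\to Y$.

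Finally, $A$ is countable if $B$ is.\hfill\rule{2mm}{3mm}

\section{The Logic of Realizability Toposes}\label{logic}
Let HAH be intuitionistic higher-order arithmetic, the internal logic of toposes with a natural numbers object. We use the following fact (\cite{LS}, Part II). Every consistent extension of HAH, possibly with new constants, has a {\em syntactic topos}. Its objects are the definable subsets of types, its arrows are the provably functional relations, and a sentence is true in it precisely when it is provable.

Let $\bf R$ be HAH with the schemes MI and IC, and with the rule
$$\frac{\neg\psi(0)\qquad\neg\psi(1)\qquad\neg\psi(2)\qquad\cdots}{\forall n\,\neg\psi(n)}$$
in which $\psi$ may have other free variables.

\begin{theorem}\label{complthm} For a set $S$ of sentences of finite type arithmetic, the following are equivalent:
\begin{enumerate}
\item[i)] $S$ is true in $\RT(A)$ for some countable pca $A$.
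\item[ii)] $S$ is true in $\RT(A)$ for some order-pca $A$.
\item[iii)] No contradiction is derivable from $S$ in $\bf R$.
\end{enumerate}\end{theorem}
\begin{proof} i)$\Rightarrow$ii) is trivial.

\noindent ii)$\Rightarrow$iii): the two schemes are true in $\RT(A)$ by theorem~\ref{sound}, and the rule preserves truth by lemma~\ref{points}iii).

\noindent iii)$\Rightarrow$i): by theorem~\ref{embthm}, it suffices to find a countable standard topos which satisfies MI, IC and $S$. We use Henkin's method. Let $T$ be the set of formulas derivable from $S$ in $\bf R$, and add countably many new constants of each type. Call a sentence $\theta(\vec{a})$ with new constants $\vec{a}$ {\em possible\/} if $\neg\theta(\vec{x})\notin T$. By iii), $\theta_0=\top$ is possible. We define ever stronger possible sentences $\theta_k$, attending in turn to each existential sentence of the extended language and to each new constant of type $N$.

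For a sentence $\exists x\,\psi(x)$: if $\theta_k\wedge\exists x\,\psi(x)$ is possible, let $\theta_{k+1}$ be $\theta_k\wedge\psi(a)$ for a fresh constant $a$. Otherwise let $\theta_{k+1}=\theta_k$; in this case $\neg\exists x\,\psi(x)$ follows from $T$ and $\theta_k$.

For a constant $a$ of type $N$: there is a numeral $n$ such that $\theta_k\wedge a=n$ is possible, since otherwise the rule would show that $\theta_k$ is not possible. Let $\theta_{k+1}$ be this conjunction.

The ordinary, finitary extension of HAH by $T$ and all the $\theta_k$ is consistent. Its syntactic topos is countable and satisfies MI, IC and $S$. If an object $\{x\mid\psi(x)\}$ is not initial, then $\neg\exists x\,\psi(x)$ is not provable. So $\psi(a)$ is provable for some constant $a$, and the object has a point. In the same way every point of $N$ is given by a constant, and hence by a numeral. So the topos is standard.\end{proof}

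\begin{corollary}\label{validcor} A sentence $\varphi$ of finite type arithmetic is true in every realizability topos if and only if $\neg\neg\varphi$ is derivable in $\bf R$.\end{corollary}
\begin{proof} By lemma~\ref{points}i) and theorem~\ref{complthm}, $\varphi$ is true in every realizability topos if and only if a contradiction is derivable from $\neg\varphi$. The deduction theorem holds for $\bf R$, since $\theta\to\neg\psi$ is equivalent to $\neg(\theta\wedge\psi)$.\end{proof}

Some infinitary rule is unavoidable here. A $\Pi^0_1$ sentence holds in all realizability toposes just when it is true, so the valid sentences are not recursively enumerable.

Taking for $S$ the theory of a given topos, we obtain:

\begin{corollary}\label{opcacor} For every order-pca $B$ there is a countable pca $A$ such that $\RT(A)$ and $\RT(B)$ satisfy the same sentences of finite type arithmetic.\end{corollary}

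\begin{example}\em The axiom of choice in all finite types is the scheme
$$\forall x^{\sigma}\exists y^{\tau}\varphi(x,y)\;\to\;\exists g^{\sigma\to\tau}\forall x^{\sigma}\varphi(x,gx).$$
It fails in $\Eff$. The usual way to combine it with computability is to change the notion of realizability, by building extensionality into it (\cite{vOext,FR}). Corollary~\ref{opcacor} shows that it is enough to change the pca.

Let $B$ be the order-pca $T({\cal K}_1)$ of nonempty sets of natural numbers, ordered by inclusion, with elementwise Kleene application (\cite{FvO}, section 1.4). By induction on types, the finite types of $\RT(B)$ have the same points as those of $\Eff$, and the realizers of a point $x$ are the nonempty subsets of its set of realizers $E(x)$ in $\Eff$. So $x$ has a greatest realizer. If $\alpha$ realizes the premiss of the scheme, then $\alpha E(x)$ realizes $\exists y\,\varphi(x,y)$ with some witness $g(x)$, and the same witness serves for all smaller realizers of $x$. Realizers for $g$ and for $\forall x\,\varphi(x,gx)$ are then obtained uniformly from $\alpha$. So the scheme holds in $\RT(B)$. All points of $N^N$ in this topos are recursive, so by lemma~\ref{points} the sentence
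$$\forall g^{N\to N}\,\neg\neg\exists e\,(e\text{ is an index of }g)$$
holds as well. We conclude that the scheme and this sentence are true together in the realizability topos on some countable pca.\end{example}

For Boolean toposes, where every object is separated, the embedding theorem has a converse.

\begin{theorem}\label{boolthm} A small Boolean topos has a $\Pi$-embedding into a realizability topos if and only if it is standard and satisfies DC.\end{theorem}
\begin{proof} The conditions are sufficient by proposition~\ref{dc} and theorem~\ref{embthm}. Conversely, let $F:\E\to\RT(A)$ be a $\Pi$-embedding. It is bijective on points, reflects the initial object and preserves $N$. Since $\RT(A)$ is standard, so is $\E$.

In $\E$, DC for the subsets of an object $X$ is a first-order sentence about $X$, $N$, $2^X$, $2^{X\times X}$ and $X^N$. The object $FX$ is decidable, hence separated. So the image of this sentence under $F$ is true, by theorem~\ref{sound} and proposition~\ref{dc}. Therefore the sentence is true in $\E$.\end{proof}

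Thus realizability imposes no choice principle on classical finite type arithmetic beyond DC, although every realizability topos has enough projectives.

\begin{example}\em Let $M$ be a transitive model of ${\rm ZF}+{\rm DC}$; it may be a set or a class, and a large enough finite part of ZF will do. The sets of rank below $\omega+\omega$ in $M$, with the functions in $M$ between them, form a small standard Boolean topos satisfying DC. So there is a realizability topos whose finite types have the same points as those of $M$, and which satisfies the same sentences of finite type arithmetic. In particular it satisfies excluded middle for all formulas of that language. Let a {\em set of reals\/} be a map $N^N\to 2$; in such a topos every formula of the language with a free variable of type $N^N$ defines one.
\begin{enumerate}
\item[1)] From Shelah's model (\cite{Shelah}) we get a realizability topos of this kind in which every set of reals has the Baire property. By reflection, no assumption beyond ZFC is needed.
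\item[2)] If there is an inaccessible cardinal, then from Solovay's model (\cite{Solovay}) we get one in which, moreover, every set of reals is Lebesgue measurable.
\item[3)] The model $L(\mathbb{R})$ satisfies DC. If there is a measurable cardinal above infinitely many Woodin cardinals, it also satisfies the axiom of determinacy (see \cite{Kanamori}). We then get a realizability topos in which every set of reals is determined.
\end{enumerate}\end{example}

\begin{remark}\em A $\Pi$-embedding need not preserve power objects, and our results say nothing about sentences which quantify over $\Omega$. In the last example the powerset of $X$ is sent to $2^{FX}$, not to $\Omega^{FX}$. Also, in the non-Boolean case we have not decided whether IC can be weakened to DC in theorem~\ref{complthm}.\end{remark}

\end{document}
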